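\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\monster}{\mathfrak C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: #2\par\nopagebreak\smallskip\noindent}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Av}{Av}

\title{Distality in higher arity: smooth measures,\\ dimension 1 and the NIP hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon characterized distality among NIP theories by commuting invariant types and by generically stable measures, and showed that one variable suffices. We prove all of this theorem for $n$-distality, for every $n$, and we localize it to a single measure. We then examine whether NIP can be dropped. For $n\geq 2$ it cannot: a theory which is not $n$-distal for any $n$ may become $2$-distal when one element is named. For $n=1$, the characterization by types holds in all theories if and only if there are two commuting ultrafilters whose Cartesian product is not an ultrafilter. So it fails if there is no measurable cardinal.
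\end{abstract}

\tableofcontents

\section{Introduction}

Take an indiscernible sequence, choose several cuts in it, and for each cut choose a point which can be inserted there without destroying indiscernibility. We ask what may prevent us from inserting all the points at once. Three examples show the possibilities.

In a dense linear order, nothing does: the theory is \emph{distal}. Now add an equivalence relation with infinitely many dense classes, and take a sequence of inequivalent points. Two of the new points may be equivalent, and then they cannot both be inserted. However the language is binary, so if any two of the points can be inserted, all of them can. Finally, in a vector space over $\mathbb F_2$, take an independent sequence and new vectors subject only to $a_0+\dots+a_n=0$. Any $n$ of them can be inserted, but not all $n+1$. Walker \cite{Wa} calls a theory \emph{$n$-distal} when this last situation does not occur. Distality is the case $n=1$.

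The main theorem of Simon's paper \cite[Theorem 1.1]{Si} says that, for an NIP theory, distality is equivalent to the orthogonality of commuting invariant types, and also to the smoothness of generically stable measures. It says moreover that each condition need only be tested in dimension 1. We extend the theorem to every $n$, and we study what is left of it without NIP.

\subsubsection*{A word about measures}

We use the higher-arity forms of orthogonality and smoothness from \cite{Wa} and \cite{CW}. A measure in $n+1$ tuples of variables is \emph{$n$-determined} if it can be recovered from its values on Boolean combinations of formulas each of which omits one of the tuples. A product of $n$ generically stable measures is \emph{$n$-smooth} if it can be recovered from its restriction to a model of definition together with its marginals on $n-1$ of the tuples. For $n=1$ these are orthogonality and smoothness.

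\subsubsection*{Organization of the paper and main results}

The rest of this section collects the facts we need. Section 2 proves the following two theorems.

\begin{thm}\label{main}
Let $T$ be NIP and $n\geq 1$. The following are equivalent:
\begin{enumerate}
\item[(1)] $T$ is $n$-distal;
\item[(2)] the product of any $n+1$ pairwise commuting invariant types is $n$-determined;
\item[(3)] the product of any $n+1$ pairwise commuting invariant measures is $n$-determined;
\item[(4)] the product of any $n+1$ generically stable measures is $n$-determined;
\item[(5)] the product of any $n$ generically stable measures is $n$-smooth.
\end{enumerate}
Each condition follows from its restriction to dimension 1, that is, to sequences of elements, or to types and measures in a single variable.
\end{thm}

The second theorem concerns one measure and assumes only NIP of the theory. For $n=1$ it says that a generically stable measure which is orthogonal to itself is smooth.

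\begin{thm}\label{local}
Let $T$ be NIP, $n\geq 1$ and $\mu$ generically stable. The following are equivalent:
\begin{enumerate}
\item[(a)] $\mu^{(n+1)}$ is $n$-determined;
\item[(b)] $\mu^{(n)}$ is $n$-smooth;
\item[(c)] $\mu\otimes\nu_1\otimes\dots\otimes\nu_n$ is $n$-determined for all generically stable $\nu_i$;
\item[(d)] $\mu\otimes\nu_1\otimes\dots\otimes\nu_{n-1}$ is $n$-smooth for all generically stable $\nu_i$.
\end{enumerate}
\end{thm}

In Theorem \ref{main}, the equivalence of (1) and (2) is due to Walker \cite{Wa}. Chernikov and Westhead \cite{CW} showed that $n$-distality is equivalent to the special case of (4) for averages of mutually indiscernible sequences, so the implication from (4) to (1) is theirs. They proved (5) assuming \emph{strong} $n$-distality, and Tong \cite{To2} proved a quantitative form of (4) under the same assumption. That assumption is a real restriction, since \cite{CW} exhibits a superstable $2$-distal theory which is not strongly $n$-distal for any $n$. We know of no earlier reduction to dimension 1 for $n\geq 2$. As an application, we remove the word ``strongly'' from the theorem of \cite{CW} on invariant measures of groups (Corollary \ref{groups}).

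Section 3 is about the NIP hypothesis. A distal theory is NIP, by a result of Chernikov included in \cite{Wa}. Also (1) implies (2) in every theory \cite{Wa}. So the question is whether (2) implies (1).

\begin{thm}\label{ip}
\begin{enumerate}
\item[(i)] There is an $\omega$-categorical theory which is not $n$-distal for any $n$, but becomes $2$-distal when one element is named. It satisfies condition (2) for every $n\geq 2$.
\item[(ii)] The following statements are equivalent:
\begin{itemize}
\item every complete theory in which any two commuting invariant types are orthogonal is distal;
\item there are two commuting ultrafilters whose Cartesian product is not an ultrafilter.
\end{itemize}
They imply the existence of a measurable cardinal.
\end{enumerate}
\end{thm}

Thus, if ZFC is consistent, it does not prove Simon's characterization without NIP. We do not address the consistency of the statement about ultrafilters. As far as we know, questions of that kind go back to Blass \cite{Bl}.

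Several ideas are borrowed. Lemma \ref{sbc} is a form of the strong base change lemma of \cite{Si}, adapted to higher arity in \cite{Wa}. Section \ref{sec_dim1} follows Simon's plan of turning an external parameter into a member of a sequence, though by a different construction. Lemma \ref{copies} is a counterpart for measures of an argument of Tong on forking in simple theories \cite{To1}.

\subsection{Preliminaries}

We work in a monster model $\monster$ of a complete $L$-theory $T$, which we take as large as needed. Measures are Keisler measures, and types are viewed as $\{0,1\}$-valued measures. They are global unless a base is mentioned. We assume that $T$ is NIP until the end of Section 2.

\subsubsection*{Measures}

An \emph{$\eps$-approximation} of $\mu$ for $\psi(x;y)$ is a finite sequence $c_1,\dots,c_l$ such that, for every $b$, the proportion of $t$ with $\models\psi(c_t;b)$ differs from $\mu(\psi(x;b))$ by less than $\eps$. We call $\mu$ \emph{approximable in $A$} if such sequences exist in $A$ for all $\psi$ and $\eps$. Then $\mu$ is definable over $A$ and finitely satisfiable in $A$. A product of such measures is again approximable in $A$, by products of approximations. Our convention is $(\mu\otimes\nu)(\psi)=\int\mu(\psi(x;y))\,d\nu(y)$.

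\begin{fact}[\cite{HP}, \cite{HPS}, {\cite[Chapter 7]{Guide}}, \cite{CG}]\label{measures}
Let $M$ be a small model.
\begin{enumerate}
\item[(a)] Every measure over $M$ has an $M$-invariant global extension. An $M$-invariant measure $\mu$ is Borel definable over $M$, and $\mu(\psi(x;b)\triangle\psi(x;b'))=0$ whenever $b\equiv_M b'$. The operation $\otimes$ is associative.
\item[(b)] A measure $\mu$ is generically stable over $M$ if and only if it is approximable in $M$. In that case it commutes with every invariant measure, and it is the only $M$-invariant global extension of $\mu|_M$. Moreover, given $\psi$ and $\eps$, there are formulas whose $\mu^{(k)}$-measure tends to $1$ with $k$ and whose realizations are $\eps$-approximations of $\mu$ for $\psi$.
\end{enumerate}
\end{fact}

\begin{fact}[Strictly invariant types, \cite{CK}]\label{strict}
Every type over a model $M$ has a global $M$-invariant extension $q$ such that, whenever $C\supseteq M$ and $b\models q|_C$, the type $\tp(C/Mb)$ has a global $M$-invariant extension.
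\end{fact}

Fix tuples of variables $x=(x_1,\dots,x_m)$, and write $x_{\neq i}$ for $x$ with $x_i$ removed. The \emph{faces} of a tuple, type or measure in $x$ are its restrictions to the $x_{\neq i}$. A \emph{box} is a set defined by a formula $\bigwedge_i\psi_i(x_i)$, and a \emph{cylinder} is one defined by a formula $\bigwedge_i\delta_i(x_{\neq i})$. An \emph{$M$-cell} is the intersection of an $M$-definable set and a cylinder with arbitrary parameters. A set is \emph{$\phi$-homogeneous} if $\phi(x)$ has constant truth value on it.

\begin{defi}
A measure in $x$ is \emph{$(m-1)$-determined} if no other measure agrees with it on all cylinders. A product $\mu_1(x_1)\otimes\dots\otimes\mu_m(x_m)$ of measures generically stable over $M$ is \emph{$m$-smooth over $M$} if no other measure has the same faces and the same restriction to $M$.
\end{defi}

Propositions \ref{StoD} and \ref{exchange} will show that the choice of $M$ does not matter.

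\begin{lemma}\label{approx}
Let $\mu=\mu_1\otimes\dots\otimes\mu_m$ with each $\mu_i$ approximable in $A$.
\begin{enumerate}
\item[(a)] Every formula over $A$ can be approximated arbitrarily well in measure by finite unions of boxes over $A$.
\item[(b)] If $A$ is a model, every formula over $\monster$ can be so approximated by formulas over $A$.
\item[(c)] Let $A$ be a model and $A\subseteq C_0\subseteq C\subseteq\monster$. Suppose that a measure $\omega$ over $C$ agrees with $\mu$ over $C_0$ and has the same faces over $C$. Then it agrees with $\mu$ on every set $\gamma\cap X$, where $\gamma$ is $C_0$-definable and $X$ is a cylinder over $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu(u)$ be approximable in $A$ and $\delta(u;y)\in L(A)$. Take an $\eps$-approximation $c_1,\dots,c_l$ in $A$ for $\delta(u;y)\triangle\delta(u;y')$, and classify the values of $y$ by the truth values of the $\delta(c_t;y)$. There are finitely many classes, they are $A$-definable, and $\nu(\delta(u;b)\triangle\delta(u;b'))<\eps$ for $b,b'$ in one class.

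If $A$ is a model, every class meets $A$, which gives (b). For (a), take $\nu=\mu_1$ and $y=x_{\neq1}$. Each class $Y$ of positive measure contains some $e_Y$ from $A$. The union of the sets $\delta(x_1;e_Y)\times Y$ is within $\eps$ of $\delta$, and we conclude by induction on $m$.

For (c), use (b) to replace each conjunct $\delta_i(x_{\neq i})$ of $X$ by a formula over $A$. The error is small for both measures because their faces agree.
\end{proof}

A measure on a Boolean subalgebra has extensions giving a fixed set any value between its inner and outer measures \cite{LM}. Hence $\mu$ is $(m-1)$-determined if and only if, for all $\phi$ and $\eps>0$, some finite union of $\phi$-homogeneous cylinders has measure greater than $1-\eps$. By Lemma \ref{approx}(c), $m$-smoothness over $M$ is characterized in the same way by $M$-cells.

\subsubsection*{Grids}

Let $\Q=\mathbb Q\cap(0,1)$. A \emph{grid over $B$} is a finite family $G$ of sequences $G_i=(g_{i,t})_{t\in\Q}$, its \emph{columns}, which are mutually indiscernible over $B$. A \emph{transversal} consists of one entry from each column. Order automorphisms of $\Q$, chosen separately for each column, are induced by automorphisms of $\monster$ over $B$.

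A \emph{position} is a pair $(i,\tau)$ with $\tau\in(0,1)$ irrational. By a \emph{set of positions} $S$ we mean a finite set in which the numbers $\tau$ are distinct. A tuple $(a_s)_{s\in S}$ \emph{inserts} over $B$ if the columns stay mutually $B$-indiscernible when each $a_{(i,\tau)}$ is placed in $G_i$ at the cut $\tau$.

Apply shrinking of indiscernibles \cite[Section 1.2]{Si} to the sequence of rows of $G$. For each formula $\psi$ over $\monster$, it gives a finite $F\subseteq[0,1]$ such that the truth value of $\psi(g_{i_1,t_1},\dots,g_{i_l,t_l})$ depends only on the order type of $(t_1,\dots,t_l)$ over $F$. This has two consequences.

First, each $S$ has a global \emph{limit type} $p_S$. It consists of the formulas which hold of all choices of entries lying close enough to the left of the positions in $S$. It is the product of the pairwise commuting invariant types $p_s$, $s\in S$. A tuple inserts at $S$ over $B$ exactly when it realizes $p_S|_{BG}$. If finitely many entries have already been inserted at other positions, a realization of $p_S$ over those entries as well inserts together with them.

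Second, each column has an \emph{average measure} $\Av(G_i)$, the integral of $p_{(i,\tau)}$ over $\tau$. It is approximable in $G_i$. A product of such averages gives $\psi$ the Lebesgue measure of the set of $(\tau_1,\dots,\tau_l)$ whose limit type contains $\psi$. If that measure is positive, $\psi$ holds of all choices of entries with indices in some open box of $(0,1)^l$.

\section{$n$-distal theories}

\subsection{Indiscernible sequences}

\begin{defi}[\cite{Wa}]
An indiscernible sequence $I$ is \emph{$n$-distal} if the following holds for every $J$ of the same EM-type, all distinct Dedekind cuts $\mathfrak c_0,\dots,\mathfrak c_n$ of $J$ and all $a_0,\dots,a_n$: if any $n$ of the $a_i$ can be inserted together in their cuts preserving indiscernibility, then all of them can. The theory is $n$-distal if all indiscernible sequences are.
\end{defi}

By compactness, it is enough to consider finite tuples, one $J$ indexed by $\Q$, and one choice of irrational cuts. If $I$ is $n$-distal, then it is $n'$-distal for $n'>n$: absorb $n'-n$ of the new points into $J$.

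\begin{defi}
A \emph{circuit} over $B$ is a triple $(G,\phi,a)$. Here $G$ is a grid over $B$ with columns $G_1,\dots,G_m$, the formula $\phi(x_1,\dots,x_m)$ is in $L(B)$, and $a=(a_1,\dots,a_m)$ has one position in each column. We require that every face of $a$ inserts over $B$, but that $\phi(a)$ does not have the truth value which $\phi$ takes on transversals.
\end{defi}

Applying an automorphism, we can move $a$ to any positions we like. The next lemma does not use NIP.

\begin{lemma}\label{circuits}
\begin{enumerate}
\item[(a)] If a sequence $I$ indexed by $\Q$ is not $n$-distal, there is a circuit whose $n+1$ columns are disjoint intervals of $I$.
\item[(b)] If there is a circuit with $n+1$ columns, then $T$ is not $n$-distal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a counterexample $a$ at cuts $\tau_0,\dots,\tau_n$. Some formula $\phi$ over a finite $B\subseteq I$ fails of $a$ and holds of entries close to these cuts. As columns, take disjoint intervals around the $\tau_i$ which have rational endpoints and avoid $B$, reindexed affinely by $\Q$.

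(b) We may assume $B$ finite, and we number the columns from $0$ to $n$. Reindex them separately so that $G_i$ with $a_i$ inserted is indexed by $\mathbb Q$ and $a_i$ has index $i$. Let $c_t$ be the $t$-th row of this array, followed by $B$. The sequence $(c_t)_{t\notin\{0,\dots,n\}}$ is indiscernible. Any $n$ of $c_0,\dots,c_n$ can be put back, because the faces of $a$ insert. If all could, $\phi(a)$ would have the same truth value as $\phi$ has on transversals.
\end{proof}

In the following lemma the subtuples may overlap and may share positions.

\begin{lemma}[Strong base change]\label{sbc}
Let $G$ be a grid over $B$ and $c$ a possibly infinite tuple. Let $(c_k)_{k\in K}$ be subtuples of $c$, where $c_k$ inserts at $S_k$ over $B$. For every small $C\supseteq BG$ there is $c'\equiv_{BG}c$ such that $c'_k\models p_{S_k}|_C$ for all $k$.
\end{lemma}
\begin{proof}
Otherwise we may assume that $K$ is finite and that there are $\chi(z)\in\tp(c/BG)$ and $\psi_k\in p_{S_k}|_C$ with $\chi(z)\wedge\bigwedge_k\psi_k(z_k)$ inconsistent. To each position $(i,\tau)$ occurring in some $S_k$ attach the interval $(\tau-\eta,\tau]$ of column $i$. For small $\eta$, these intervals are pairwise disjoint, they avoid the parameters of $\chi$, and $\psi_k$ holds of any entries chosen in the intervals attached to $S_k$. Fix rationals $\eta>\eta_0>\eta_1>\dots>0$, and let $S_k^j$ be $S_k$ shifted to the left by $\eta_j$.

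We build grids $G=G^0\subseteq G^1\subseteq\cdots$ over $B$, each adding finitely many entries to the previous one. The columns of $G^j$ are countable and dense. So some automorphism over $B$ maps $G$ onto $G^j$, fixes the parameters of $\chi$, and takes each $S_k$ to $S_k^j$. The image $c^j$ of $c$ satisfies $\chi$, hence $\neg\psi_k(c_k^j)$ holds for some $k$. Insert this $c^j_k$ to obtain $G^{j+1}$.

Some $k$ is used infinitely often. Interleave the corresponding tuples $c_k^j$ with tuples of entries of $G$ from the same intervals. We get an indiscernible sequence on which $\psi_k$ alternates infinitely often, contradicting NIP.
\end{proof}

\begin{cor}\label{nocyl}
Let $(G,\phi,a)$ be a circuit with $m$ columns, and let $S$ have one position in each column. Then $p_S$ contains no $\phi$-homogeneous cylinder. Hence every such cylinder is null for $\bigotimes_i\Av(G_i)$, and neither this measure nor $p_S$ is $(m-1)$-determined.
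\end{cor}
\begin{proof}
A cylinder $X\in p_S$ contains a transversal. Move $a$ to $S$ and apply Lemma \ref{sbc} to its faces, with $C$ containing the parameters of $X$. The resulting tuple lies in $X$ and gives $\phi$ the other truth value.
\end{proof}

To produce circuits we count. Fix $\phi(x_1,\dots,x_m)\in L(B)$. A \emph{scheme} is a formula $\theta(x;z)=\bigwedge_i\theta_i(x_{\neq i};z)$ over $B$. Let $\Theta$ be a finite set of schemes and $(a_{i,j})_{1\leq i\leq m,\,j<N}$ any array. A transversal of the array is \emph{$\Theta$-decided} if it lies in a $\phi$-homogeneous set $\theta(\monster;e)$, where $\theta\in\Theta$ and $e$ is a tuple of entries from other places in the array. This is a first-order condition on the array.

\begin{lemma}\label{count}
Let $X$ be a set definable over $\monster$ and $\eps>0$. Assume that for all $\Theta$ and $N$, some array as above has at least $\eps N^m$ transversals which lie in $X$ and are not $\Theta$-decided. Then there is a circuit $(G,\phi,a)$ over $B$ all of whose transversals lie in $X$.
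\end{lemma}
\begin{proof}
By a theorem of Erd\H os \cite{Er}, given $r$ and $\eps$, if $N$ is large then every subset of $\{0,\dots,N-1\}^m$ of density at least $\eps$ contains a product of $m$ sets of size $r$. An undecided transversal stays undecided in a subarray. So by compactness and Ramsey's theorem, there is a grid over $B$ whose transversals all lie in $X$ and are decided by no scheme.

Remove one transversal $g$ and call the remaining grid $G$. No $\phi$-homogeneous cylinder over $BG$ contains $g$. By compactness, there is $a$ whose faces have the same types over $BG$ as those of $g$, and such that $\phi(a)\leftrightarrow\neg\phi(g)$.
\end{proof}

We will find the arrays at random: if each of $K$ formulas has measure at least $\eps$, then some tuple satisfies at least $\eps K$ of them.

\subsection{Invariant types and measures}

\begin{prop}\label{commuting}
If $T$ is $n$-distal and $\mu_0,\dots,\mu_n$ are pairwise commuting invariant measures, then $\mu=\mu_0\otimes\dots\otimes\mu_n$ is $n$-determined.
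\end{prop}
\begin{proof}
Assume not. There are $\phi$ and $\eps>0$ such that every finite union of $\phi$-homogeneous cylinders has measure at most $1-\eps$. Choose $M$ over which $\phi$ is defined and the $\mu_i$ are invariant. Fix $N$ and a finite set $\Theta$ of schemes over $M$.

Let $\Lambda$ be the product of the measures $\mu_i(x_{i,j})$, $j<N$, where in each column larger $j$ come further to the left. By commutation, the way the columns are interleaved is irrelevant. Fix a transversal $x$, and let $z^+$ and $z^-$ list the variables with larger and with smaller index in their columns. Then we can write
\[\Lambda=\lambda^+(z^+)\otimes\mu(x)\otimes\lambda^-(z^-).\]
Let $F\subseteq S_{xz^-}(M)$ consist of the types of pairs $(c,e)$ such that $c$ lies in no $\phi$-homogeneous cylinder over $Me$. It is a directed intersection of clopen sets, whose fibres over each $e$ have $\mu$-measure at least $\eps$. Hence $(\mu\otimes\lambda^-)(F)\geq\eps$.

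For $(c,e)$ with type in $F$, choose $c'$ whose faces have the same types over $Me$ as those of $c$, and which gives $\phi$ the other truth value. By Fact \ref{measures}(a), for $\lambda^+$-almost all $z^+$, the tuples $c$ and $c'$ satisfy the same instances of $\Theta$ with parameters from $ez^+$. When this happens, $c$ is not $\Theta$-decided. So each transversal is undecided with $\Lambda$-probability at least $\eps$. Lemmas \ref{count} and \ref{circuits}(b) show that $T$ is not $n$-distal.
\end{proof}

\subsection{Generically stable measures}

For generically stable measures there is a simpler way to estimate such probabilities. Let $\mu=\mu_1\otimes\dots\otimes\mu_m$, with all factors generically stable over $M$, and let $\Lambda$ be the product of $N$ copies of each $\mu_i$. Fix a transversal $x$ and let $z$ list the other variables. For any formula $E(x;z)$ over $\monster$,
\begin{equation}\label{sample}
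\Lambda(E)\geq\inf_{e\in M}\mu(E(x;e)).
\end{equation}
Indeed all factors commute, and the product of those in $z$ is approximable in $M$.

\begin{lemma}[Base change for measures]\label{mbc}
Let $\mu$ be as above, $B\supseteq M$ any small set and $\psi(x)\in L(B)$. Let $X\subseteq\psi(\monster)$ be a cylinder with arbitrary parameters. For every $\eps>0$ there is a finite union $Y\subseteq\psi(\monster)$ of cylinders over $B$ with $\mu(X\setminus Y)<\eps$.
\end{lemma}
\begin{proof}
Assume that this fails for $\eps$, and let $\Theta$ be a finite set of schemes over $B$. For $e\in M$, the instances of $\Theta$ over $e$ are cylinders over $B$. Those which are $\psi$-homogeneous and meet $X$ are contained in $\psi(\monster)$. So by (\ref{sample}), each transversal lies in $X$ and is not $\Theta$-decided with probability at least $\eps$. Lemma \ref{count} gives a circuit $(G,\psi,a)$ with all transversals in $X$. Then the homogeneous cylinder $X$ belongs to $p_S$, contradicting Corollary \ref{nocyl}.
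\end{proof}

\begin{prop}\label{StoD}
If $\mu=\mu_1\otimes\dots\otimes\mu_m$ is $m$-smooth over $M$, then $\mu\otimes\nu$ is $m$-determined for every measure $\nu(y)$.
\end{prop}
\begin{proof}
Fix $\phi(x;y)$ and $\eps>0$. Enlarging $M$ preserves $m$-smoothness, so assume $\phi\in L(M)$. Given $b$, finitely many $\phi(x;b)$-homogeneous $M$-cells cover a set of measure greater than $1-\eps$.

Consider one of them, say $\gamma\cap X\subseteq\phi(\monster;b)$. Apply Lemma \ref{mbc} to $X$ and $\neg\gamma\vee\phi(x;b)$, with $B=Mb$. It allows us to replace $X$ by finitely many cylinders over $Mb$, with an arbitrarily small loss. Do the same for cells inside $\neg\phi(\monster;b)$. So we may assume that each cell is defined by a formula
\[\gamma(x)\wedge\bigwedge_i\delta_i(x_{\neq i},b),\qquad\gamma,\delta_i\in L(M).\]
Let $\rho(y)\in L(M)$ say that $\gamma(x)\wedge\bigwedge_i\delta_i(x_{\neq i},y)$ implies $\phi(x;y)$, or $\neg\phi(x;y)$ as the case may be. Then $\rho(y)\wedge\gamma(x)\wedge\bigwedge_i\delta_i(x_{\neq i},y)$ defines a $\phi$-homogeneous cylinder in the $m+1$ tuples of variables $x_1,\dots,x_m,y$.

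We have found a finite union of such cylinders over $M$ whose fibre at $b$ has measure greater than $1-\eps$. As $\mu$ is definable, this is an open condition on $\tp(b/M)$. By compactness one finite union works for all $b$, and its $\mu\otimes\nu$-measure is at least $1-\eps$.
\end{proof}

The next lemma goes the other way. A failure of smoothness is witnessed by an external parameter, and we get rid of that parameter by taking several copies of the measure.

\begin{lemma}\label{copies}
Let $A\subseteq M$, and let $\mu=\mu_1\otimes\dots\otimes\mu_m$ with each $\mu_i$ approximable in $A$. Assume that $\mu$ is not $m$-smooth over $M$. Then there are $k\geq2$ and a measure over $A$, different from $\mu^{(k)}|_A$, which agrees with $\mu^{(k)}$ on all cylinders over $A$. Here cylinders are taken with respect to all $mk$ tuples of variables.
\end{lemma}
\begin{proof}
Let $\omega$ have the same faces as $\mu$ and the same restriction to $M$, with $|\omega(\phi(x;b))-\mu(\phi(x;b))|>4\eps>0$ and $\phi\in L$. Take a model $N\supseteq Mb$ and replace $\omega$ by an $N$-invariant extension of $\omega|_N$. By Fact \ref{measures}(b), this does not change the faces. We can now form $\omega^{(k)}$, in variables $x^1,\dots,x^k$.

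\medskip\noindent
\underline{Claim}: For some $k$ we have $\omega^{(k)}|_A\neq\mu^{(k)}|_A$.

\smallskip
Take an $\eps$-approximation $\bar c$ of $\mu$ for $\phi$ in $A$. Let $\theta_k(x^1,\dots,x^k)\in L(A)$ say that, for all $y$, the frequencies of $\phi(\cdot\,;y)$ on $x^1,\dots,x^k$ and on $\bar c$ differ by at most $2\eps$. By Fact \ref{measures}(b), $\mu^{(k)}(\theta_k)\to1$. Under $\omega^{(k)}$, the events $\phi(x^j;b)$ are independent and have probability $\omega(\phi(x;b))$. By the weak law of large numbers, $\omega^{(k)}(\theta_k)\to0$. This proves the claim.

\medskip
Take $k$ minimal. Then $k\geq2$, since $\omega|_M=\mu|_M$. Consider the face of $\omega^{(k)}$ omitting $x^j_i$. The $j$-th factor becomes the face $\mu_{\neq i}$ of $\mu$, which commutes with $\omega$. So this face is $\mu_{\neq i}\otimes\omega^{(k-1)}$. As $\mu_{\neq i}$ is definable over $A$, its restriction to $A$ depends only on $\omega^{(k-1)}|_A=\mu^{(k-1)}|_A$. Hence $\omega^{(k)}$ and $\mu^{(k)}$ have the same faces over $A$.

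They also agree on boxes over $A$, because $\omega|_A=\mu|_A$. Given a cylinder over $A$, use Lemma \ref{approx}(a) to approximate each of its conjuncts by a union of boxes over $A$ in the same variables. The error is small for both measures, since their faces over $A$ agree. So they agree on the cylinder.
\end{proof}

\begin{prop}\label{exchange}
Let $\mu_1,\dots,\mu_n$ be generically stable over $M$. If $\mu_1\otimes\dots\otimes\mu_n$ is not $n$-smooth over $M$, then $\mu_1\otimes\mu_1\otimes\mu_2\otimes\dots\otimes\mu_n$ is not $n$-determined.
\end{prop}
\begin{proof}
Call a list of $l\geq2$ generically stable measures \emph{undetermined} if its product is not $(l-1)$-determined. The order of the list is irrelevant. If $l\geq3$, deleting any member from an undetermined list leaves an undetermined list. Indeed, by Proposition \ref{StoD} the product of the remaining members is not $(l-1)$-smooth. A measure witnessing this agrees with that product on all cylinders, by Lemma \ref{approx}(c).

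Apply Lemma \ref{copies} with $A=M$. The list made of $k\geq 2$ copies of $\mu_1,\dots,\mu_n$ is undetermined. For otherwise, by Lemma \ref{mbc}, the measure of each formula over $M$ would be forced by the measures of cylinders over $M$. Now delete all members except the $n+1$ that we want.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Proposition \ref{exchange} shows that (c) implies (d), which clearly implies (b). By Proposition \ref{StoD}, (b) implies (a).

Assume that (c) fails for $\nu_1,\dots,\nu_n$. By Proposition \ref{StoD}, $\mu\otimes\nu_1\otimes\dots\otimes\nu_{n-1}$ is not $n$-smooth. By Proposition \ref{exchange}, we may replace $\nu_n$ by $\mu$ and keep a product which is not $n$-determined. Doing the same for each $\nu_i$ in turn, we see that (a) fails.
\end{proof}

We can now extend \cite[Proposition 2.21]{Si}. Note that the condition on the sequence does not mention parameters.

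\begin{prop}\label{average}
An indiscernible sequence $I$ indexed by $\Q$ is $n$-distal if and only if $\Av(I)^{(n+1)}$ is $n$-determined.
\end{prop}
\begin{proof}
Let $\mu=\Av(I)$. If $I$ is not $n$-distal, take a circuit $(G,\phi,a)$ from Lemma \ref{circuits}(a). The measure $\bigotimes_i\Av(G_i)$ is bounded by a constant multiple of $\mu^{(n+1)}$ and vanishes on $\phi$-homogeneous cylinders. So $\mu^{(n+1)}$ is not $n$-determined.

Conversely, assume that $I$ is $n$-distal. Let $l\geq n+1$ and $\phi(x_1,\dots,x_l)\in L(I)$. For distinct irrationals $\bar\tau=(\tau_1,\dots,\tau_l)$, the limit type $p_{\bar\tau}|_I$ is implied by its faces, because $I$ is $(l-1)$-distal. So it contains a $\phi$-homogeneous cylinder over $I$. By indiscernibility, this cylinder belongs to the limit types of all points near $\bar\tau$. Countably many such neighbourhoods cover almost all of $(0,1)^l$. Hence finitely many $\phi$-homogeneous cylinders over $I$ cover all but an arbitrarily small $\mu^{(l)}$-measure.

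Thus $\mu^{(l)}|_I$ is the only measure over $I$ with its values on cylinders. By Lemma \ref{copies} with $A=I$, the product $\mu^{(n)}$ is $n$-smooth, since $kn\geq n+1$ for $k\geq 2$. Proposition \ref{StoD} concludes.
\end{proof}

The following was proved for strongly $n$-distal theories in \cite[Theorem 5.8]{CW}, as a case of Conjecture 5.5 there. It implies compact domination for definable fsg groups; see \cite[Section 5]{CW}.

\begin{cor}\label{groups}
If $T$ is NIP and $n$-distal, then every generically stable left-invariant measure $\mu$ on a definable group is smooth.
\end{cor}
\begin{proof}
By \cite[Theorem 4.3]{HPS}, $\mu$ is the unique left-invariant and the unique right-invariant measure, so it is also invariant under inversion. Choose $M$ over which the group is defined and $\mu$ is generically stable. By Proposition \ref{commuting} and Theorem \ref{local}, $\mu^{(n)}$ is $n$-smooth over $M$.

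Let $\mu'|_M=\mu|_M$. Give $(x_1,\dots,x_{n-1},y)$ the law $\mu^{(n-1)}\otimes\mu'$, put $x_n=(x_1\cdots x_{n-1})^{-1}y$, and let $\omega$ be the law of $(x_1,\dots,x_n)$. Over $M$ we may replace $\mu'$ by $\mu$, so $\omega|_M=\mu^{(n)}|_M$ by left invariance. For $i<n$, integrating first in $x_i$ shows that the face of $\omega$ omitting $x_i$ is $\mu^{(n-1)}$. The same is clear for $i=n$. Therefore $\omega=\mu^{(n)}$, and $y=x_1\cdots x_n$ has law $\mu$. So $\mu'=\mu$.
\end{proof}

\subsection{Reduction to dimension 1}\label{sec_dim1}

\begin{thm}\label{dim1}
If every indiscernible sequence of elements is $n$-distal, then $T$ is $n$-distal.
\end{thm}

We first find a failure of $n$-smoothness which is witnessed by one element. Adding coordinates to the base one at a time gives such an element, but the base is then no longer a model, and most of the work goes into repairing this. Next we turn the element into a column of a circuit. Finally Theorem \ref{local} disposes of the other columns.

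\begin{lemma}\label{element}
Assume that $T$ is not $n$-distal. Then there are a model $M$, a product $\mu$ of $n$ measures generically stable over $M$, an element $b$ and a measure $\omega$ with the same faces as $\mu$, such that $\omega|_M=\mu|_M$ and $\omega|_{Mb}\neq\mu|_{Mb}$.
\end{lemma}
\begin{proof}
We proceed in four steps.

\step{1}{Isolating an element}%
Take a circuit over $B_0$ with columns $G_0,\dots,G_n$ and tuple $(a_0,\dots,a_n)$. Put $G=(G_1,\dots,G_n)$, $a=(a_1,\dots,a_n)$ and $B_1=B_0G_0$. Then $G$ is a grid over $B_1a_0$, and the faces of $a$ insert in it over $B_1a_0$. The tuple $a$ itself inserts over $B_1$, but not over $B_1a_0$, as the formula of the circuit shows.

Add the coordinates of $a_0$ to $B_1$ one at a time. Let $b$ be the first coordinate whose addition stops $a$ from inserting, and let $B$ be the base just before it is added. The failure is witnessed by a formula involving finitely many entries of $G$. Add those entries to $B$, and shrink the columns to intervals around the positions of $a$ which avoid them. We obtain $\phi(x;y)\in L(B)$ such that:
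\begin{itemize}
\item $G$ is a grid over $Bb$, and $\phi(g;b)$ holds for all transversals $g$;
\item $a$ inserts over $B$, and its faces insert over $Bb$;
\item $\neg\phi(a;b)$ holds.
\end{itemize}

\step{2}{A dense family of witnesses}%
Choose a sequence $(S_k)_{k<\omega}$ dense in $(0,1)^n$, all of whose coordinates are distinct irrationals. View $S_k$ as a set with one position in each column. We choose tuples $a^k$ at $S_k$ by induction. First move $a$ to $S_k$ by an automorphism over $Bb$ which preserves the columns. Then apply Lemma \ref{sbc} over $Bb$, so that the faces of $a^k$ realize their limit types over $BbG$ and all earlier $a^j$.

Each $a^k$ has the last two properties listed in Step 1. In addition, if we select one face from each $a^k$, the selected faces insert together over $Bb$.

\step{3}{Passing to a model}%
Let $M\supseteq BG$ be a model. Apply Lemma \ref{sbc} over $B$ to the tuple $(b,a^0,a^1,\dots)$ and its subtuples $a^k$. After an automorphism over $BG$, which moves $b$ but preserves all the properties above, we may assume that $a^k\models p_{S_k}|_M$ for every $k$.

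\step{4}{Conclusion}%
Let $\mu=\bigotimes_i\Av(G_i)$, so that $\mu(\phi(x;b))=1$. Consider an $M$-cell $X$ of positive measure, defined by $\gamma(x)\wedge\bigwedge_i\delta_i(x_{\neq i})$ with $\gamma\in L(M)$. It contains all transversals with indices in some open box $W$.

Choose $k_0,k_1,\dots$ such that the $S_{k_j}$ lie in $W$ and increase in every coordinate. By Step 3, each $a^{k_j}$ satisfies $\gamma$. Fix $i$, and interleave the faces $a^{k_j}_{\neq i}$ with the corresponding faces of transversals from $W$. By Step 2, this gives an indiscernible sequence. So by NIP, $\delta_i(a_{\neq i}^{k_j})$ holds for all but finitely many $j$. Hence $X$ contains some $a^{k_j}$, and $X\not\subseteq\phi(\monster;b)$.

Thus $\phi(x;b)$ has inner measure $0$ for the algebra generated by the $M$-cells. There is therefore a measure $\omega$ which agrees with $\mu$ on that algebra and gives $\phi(x;b)$ measure $0$.
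\end{proof}

\begin{lemma}\label{column}
In the situation of Lemma \ref{element}, there is a circuit with $n+1$ columns, one of which is a sequence of elements.
\end{lemma}
\begin{proof}
Choose $\phi(x;y)\in L(M)$ with $\eps=|\omega(\phi(x;b))-\mu(\phi(x;b))|>0$. Fix $N$. Let $(b_j)_{j<N}$ be a Morley sequence over $M$ of an extension $q$ of $\tp(b/M)$ as in Fact \ref{strict}. Fix $j$, and let $d$ list the $b_l$ with $l\neq j$. Conjugating over $M$, we may assume that $b_j=b$.

The type $\tp(d/Mb)$ has a global $M$-invariant extension $r(z)$. Indeed, Fact \ref{strict} gives such an extension for the earlier terms, and we multiply it on the left by a power of $q$ for the later ones. Define a measure $\omega'$ over $Mbd$ by
\[\omega'(\psi(x;d))=(r\otimes\omega)(\psi(x;z)),\qquad\psi\in L(Mb).\]
It extends $\omega|_{Mb}$. Since $\omega|_M=\mu|_M$ and $r$ commutes with $\mu$, we have $(r\otimes\omega)|_M=(\mu\otimes r)|_M$. So $\omega'$ agrees with $\mu$ over $Md$. In the same way, $r$ commutes with the common faces of $\omega$ and $\mu$, so $\omega'$ and $\mu$ have the same faces over $Mbd$.

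By Lemma \ref{approx}(c), $\omega'$ and $\mu$ agree on all sets $\gamma\cap X$ with $\gamma$ definable over $Md$ and $X$ a cylinder over $Mbd$. They differ by $\eps$ on $\phi(x;b)$. Hence a finite union of $\phi(x;b)$-homogeneous sets of this form has $\mu$-measure at most $1-\eps$. The fibre at $y=b$ of a $\phi$-homogeneous cylinder over $Md$, in the variables $x_1,\dots,x_n,y$, is such a set.

Now form an array in which one column is $(b_j)_{j<N}$, and the other $n$ columns are distributed according to the product of $N$ copies of each factor of $\mu$. Let $\Theta$ be a finite set of schemes over $M$. By the previous paragraph and (\ref{sample}), each transversal fails to be $\Theta$-decided with probability at least $\eps$. Lemma \ref{count} gives the circuit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim1}]
If $T$ is not $n$-distal, the two lemmas give a circuit with columns $G_0,\dots,G_n$, where $G_0$ is a sequence of elements. By Corollary \ref{nocyl}, $\bigotimes_i\Av(G_i)$ is not $n$-determined. By Theorem \ref{local}, neither is $\Av(G_0)^{(n+1)}$. By Proposition \ref{average}, $G_0$ is not $n$-distal.
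\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{commuting}, (1) implies (3). Conditions (2) and (4) are special cases of (3), and (4) implies (5) by Proposition \ref{exchange}.

Suppose that (1) fails. By Theorem \ref{dim1}, some sequence $I$ of elements is not $n$-distal, and we may index it by $\Q$. By Lemma \ref{circuits}(a) and Corollary \ref{nocyl}, some $n+1$ of its limit types violate (2), hence (3). By Proposition \ref{average} and Theorem \ref{local}, powers of $\Av(I)$ violate (4) and (5). All these types and measures are in one variable.
\end{proof}

\section{Theories with the independence property}

We no longer assume NIP. The two subsections prove the two parts of Theorem \ref{ip}.

\subsection{Naming a constant}

Walker \cite{Wa} showed that, under NIP, naming parameters has no effect on $n$-distality. Our example is a vector space together with a generic family of distal expansions of it. That vector spaces over finite fields have distal expansions is known; see \cite{ACGZ}.

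Let $V$ be a finite vector space over $\mathbb F_2$. Given an ordered basis, define the \emph{height} of a vector as the largest basis vector in its support, with $0$ having height $-\infty$. Write $u\prec v$ if $u$ has smaller height than $v$. We call such a relation a \emph{flag}. Any choice of one nonzero vector of each height is a basis giving the same flag. A flag restricts to a flag on each subspace, and extends to any larger finite space.

Two flags on $V_1$ and $V_2$ which agree on a common subspace $V_0$ extend to a flag on $V_1\oplus_{V_0}V_2$. To see this, extend a basis of $V_0$ with distinct heights to such bases of $V_1$ and $V_2$, and amalgamate the two linear orders. So finite flagged spaces form a Fra\"{\i}ss\'e class. The theory $T_1$ of its limit eliminates quantifiers.

\begin{lemma}
The theory $T_1$ is distal.
\end{lemma}
\begin{proof}
Two nonzero vectors of equal height have a sum of smaller height. It follows that $x+a\prec x+b$ is equivalent to $x+a\prec a+b$. So every definable set in one variable is a Boolean combination of sets $\{x:x+a\prec b\}$ and $\{x:\neg(b\prec x+a)\}$. Any two of these are nested or disjoint. Thus $T_1$ is VC-minimal, hence dp-minimal \cite{DGL}.

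For distinct $a,b,c$, the vectors $a+b$, $b+c$ and $a+c$ do not all have the same height. So no non-constant sequence of elements is totally indiscernible. By \cite[Lemma 2.10 and Theorem 2.28]{Si}, $T_1$ is distal.
\end{proof}

Consider now finite two-sorted structures $(V,E)$ with a ternary relation $u\prec_e v$, where $V$ is a vector space over $\mathbb F_2$ and $\prec_e$ is a flag on $V$ for each $e\in E$. They also form a Fra\"{\i}ss\'e class. We amalgamate the vector spaces and the sets $E$ freely, and then, for each $e$ separately, we amalgamate or extend its flag. The class is uniformly locally finite, so the theory $T^*$ of its limit is $\omega$-categorical and eliminates quantifiers.

\begin{proof}[Proof of Theorem \ref{ip}(i)]
In $T^*$, the type over $\emptyset$ of a tuple of vectors is given by its linear relations. So the third example of the introduction shows that $T^*$ is not $n$-distal for any $n$.

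Name an element $e_0\in E$, and suppose that the resulting theory is not $2$-distal. By Lemma \ref{circuits}(a), it has a circuit $(G,\phi,a)$ with columns $G_0,G_1,G_2$, over some $B\ni e_0$. By quantifier elimination, we may take $\phi$ atomic. It must involve all three tuples of variables, so it is not an equation in the sort $E$. An equation $u=v$ between vectors is the negation of $0\prec_{e_0}u+v$. So we may assume that $\phi$ is $u\prec_e v$, where $u,v$ are linear terms, and $e$ is either a parameter or a coordinate of one of the three tuples, say $x_0$.

Substitute $a_0$ for $x_0$. Then $(G_1,G_2)$ is a grid over $Ba_0$, and each of $a_1$, $a_2$ inserts in it over $Ba_0$. The formula $\phi(a_0,x_1,x_2)$ distinguishes $(a_1,a_2)$ from the transversals. It only mentions the structure $(V,+,\prec_e)$ for one fixed $e$, and this structure embeds in a model of $T_1$. Dropping the coordinates in $E$ and using quantifier elimination, we get a circuit with two columns in $T_1$. By Lemma \ref{circuits}(b), this contradicts the distality of $T_1$.

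So $T^*(e_0)$ is $2$-distal, hence $n$-distal for all $n\geq2$. It satisfies (2) for these $n$, since (1) implies (2) in every theory \cite{Wa}. Finally, $T^*$ and $T^*(e_0)$ have the same global invariant types.
\end{proof}

The example shows more: for $n\geq2$, no property which is insensitive to naming constants can characterize $n$-distality among all theories.

\subsection{Commuting ultrafilters}

Let $\mathcal U$ and $\mathcal V$ be ultrafilters on sets $I$ and $J$. They \emph{commute} if, for every $R\subseteq I\times J$,
\[\{i:\{j:(i,j)\in R\}\in\mathcal V\}\in\mathcal U\iff\{j:\{i:(i,j)\in R\}\in\mathcal U\}\in\mathcal V.\]
Their \emph{Cartesian product} $\mathcal U\times\mathcal V$ is the filter generated by the rectangles $A\times B$ with $A\in\mathcal U$ and $B\in\mathcal V$.

We need a theory whose invariant types are nothing but ultrafilters. Take the sorts generated from one base sort by Cartesian products and power sets, with symbols for projections and membership. Interpret the base sort as $\{1,\dots,k\}$, and let $T_{\mathrm{fin}}$ be the theory of a nonprincipal ultraproduct of the resulting structures. Every definable subset of a sort $D$ is coded by an element of the sort $\mathcal P(D)$. By saturation, every subset of a small subset of $D$ is the trace of such an element. In particular $T_{\mathrm{fin}}$ has the independence property, so it is not distal.

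\begin{prop}\label{fs}
In $T_{\mathrm{fin}}$, every $M$-invariant global type is finitely satisfiable in $M$.
\end{prop}
\begin{proof}
Let $p(x)$ be $M$-invariant. We may assume that $x$ is one variable, of a sort $D$. Suppose that $\psi(x)\in p$ has no solution in $M$.

We use Bogolyubov's lemma (see \cite{TV}): if $C\subseteq\mathbb F_2^d$ has density at least $1/c$, then $C+C+C+C$ contains a subspace of codimension at most $2c^2$. Such a subspace projects onto all but at most $2c^2$ of the coordinates. So it contains a vector equal to $1$ outside at most $2c^2$ coordinates.

Therefore, if the power set of a finite set is partitioned into $c$ classes, there are $X_1,\dots,X_4$ in one class such that all but at most $2c^2$ points lie in an odd number of the $X_i$. For partitions given by fixed formulas this is a first-order statement, uniformly in the parameters. So it holds in $M$ for every finite $M$-definable partition of $\mathcal P(D)$. The exceptional points then belong to $M$, so they do not satisfy $\psi$.

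By compactness, there are $X_1,\dots,X_4\in\mathcal P(D)$, all of the same type over $M$, such that every solution of $\psi$ lies in an odd number of them. But by invariance, $p$ puts $x$ in all four or in none. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ip}(ii)]
Assume that $\mathcal U$ and $\mathcal V$ commute and that $\mathcal U\times\mathcal V$ is not an ultrafilter. Choose $R\subseteq I\times J$ such that both $R$ and its complement meet every rectangle of $\mathcal U\times\mathcal V$. Suppose that $\phi(x;y)$ has the independence property in some theory $T$. Find $(a_i)_{i\in I}$ and $(b_j)_{j\in J}$ with $\phi(a_i;b_j)$ exactly when $(i,j)\in R$. Let $p$ and $q$ be their global limit types along $\mathcal U$ and $\mathcal V$. They are invariant, and they commute because the ultrafilters do. Both $\phi$ and $\neg\phi$ are consistent with $p\cup q$, so $p$ and $q$ are not orthogonal. Hence a theory whose commuting invariant types are orthogonal is NIP, and it is distal by Simon's theorem.

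Assume now that commuting ultrafilters always have an ultrafilter as their Cartesian product. We show that $T_{\mathrm{fin}}$ is a counterexample to the first statement. Let $p(x)$ and $q(y)$ be commuting $M$-invariant types. We may assume that $x$ and $y$ are single variables, of sorts $D$ and $D'$. By Proposition \ref{fs}, $p$ and $q$ are the limits of ultrafilters $\mathcal U$ on $D(M)$ and $\mathcal V$ on $D'(M)$. Every subset of $D(M)\times D'(M)$ is the trace of a definable set, so $\mathcal U$ and $\mathcal V$ commute.

Let $\phi(x,y)\in p\otimes q$. Since $\mathcal U\times\mathcal V$ is an ultrafilter, $\phi$ holds on some rectangle $A\times B$ with $A\in\mathcal U$ and $B\in\mathcal V$. Finite subsets of $A$ and $B$ are coded. So by saturation there are $X\in\mathcal P(D)$ and $Y\in\mathcal P(D')$, containing $A$ and $B$ respectively, such that $\phi$ holds on $X\times Y$. Then $p\vdash x\in X$ and $q\vdash y\in Y$, whence $p\cup q\vdash\phi$. Thus $p$ and $q$ are orthogonal.

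It remains to recall why the second statement needs a measurable cardinal. If $\mathcal U$ or $\mathcal V$ is principal, then $\mathcal U\times\mathcal V$ is an ultrafilter. If both are countably incomplete, take $f:I\to\omega$ and $g:J\to\omega$ none of whose fibres belongs to the respective ultrafilter. The relation $f(i)<g(j)$ shows that they do not commute. So one of them must be nonprincipal and countably complete.
\end{proof}

\begin{rem}
The two other clauses of Simon's theorem fail without NIP, whatever the set theory.

In $T_{\mathrm{fin}}$, the set underlying an $\eps$-approximation for the formula $x\in y$ is itself defined by an instance of that formula, so it has measure greater than $1-\eps$. Hence a measure approximable in $M$ concentrates on countably many points of $M$, and is smooth.

For the reduction to dimension 1, take $n+1$ densely ordered sorts with a generic relation on their product. Over $\emptyset$, each sort is a pure dense order, so all indiscernible sequences of elements are distal. But the generic relation gives a circuit with $n+1$ columns, so the theory is not $n$-distal.
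\end{rem}

\begin{thebibliography}{99}

\bibitem{ACGZ} M. Aschenbrenner, A. Chernikov, A. Gehret and M. Ziegler, Distality in valued fields and related structures, \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{Bl} A. Blass, \emph{Orderings of ultrafilters}, PhD thesis, Harvard University, 1970.

\bibitem{CK} A. Chernikov and I. Kaplan, Forking and dividing in NTP$_2$ theories, \emph{J. Symbolic Logic} 77 (2012).

\bibitem{CW} A. Chernikov and F. Westhead, On $n$-distality, $n$-triviality and hypergraph regularity in NIP theories, arXiv:2605.04714.

\bibitem{CG} G. Conant and K. Gannon, Associativity of the Morley product of invariant measures in NIP theories, \emph{J. Symbolic Logic} 86 (2021).

\bibitem{DGL} A. Dolich, J. Goodrick and D. Lippel, Dp-minimality: basic facts and examples, \emph{Notre Dame J. Form. Log.} 52 (2011).

\bibitem{Er} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964).

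\bibitem{HP} E. Hrushovski and A. Pillay, On NIP and invariant measures, \emph{J. Eur. Math. Soc.} 13 (2011).

\bibitem{HPS} E. Hrushovski, A. Pillay and P. Simon, Generically stable and smooth measures in NIP theories, \emph{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{LM} J. \L o\'s and E. Marczewski, Extensions of measure, \emph{Fund. Math.} 36 (1949).

\bibitem{Si} P. Simon, Distal and non-distal NIP theories, \emph{Ann. Pure Appl. Logic} 164 (2013); arXiv:1103.2239.

\bibitem{Guide} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{To1} M. Tong, Higher-arity distality and forking triviality, arXiv:2605.22314.

\bibitem{To2} M. Tong, Homogeneous hypergraph regularity lemmas via $k$-strong honest definitions, arXiv:2607.19202.

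\bibitem{Wa} R. Walker, Distality rank, \emph{J. Symbolic Logic} 88 (2023); arXiv:1908.11400.

\end{thebibliography}

\end{document}
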